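\documentclass[twoside,onecolumn,tightenlines,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact stability thresholds and traveling two-phase patterns in 4:1 forced oscillatory systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the transition between two-phase and four-phase patterns in oscillatory media forced at four times their natural frequency. The existing theory of the cubic amplitude equation places the transition at the forcing amplitude $\gamma=1/3$, finds it degenerate, and excludes traveling two-phase patterns. We prove that the nongradient terms change all three conclusions. When the detuning equals the dispersion we obtain the exact two-dimensional stability boundary of the stationary $\pi$-front, for coefficients of any size. Near a line of variational equations, which contains the gradient one, we derive an interaction law for two $\pi/2$-fronts with error bounds at all distances. The transition is degenerate only on that line. For generic small coefficients it is spread over a forcing range of first order in those coefficients. This range contains either stable traveling $\pi$-fronts or hysteresis, according to an explicit sign, and it can contain infinitely many stable traveling $\pi$-fronts. The FitzHugh-Nagumo parameters used earlier to test the theory lie exactly on the exceptional line.
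\end{abstract}

\maketitle

\section{Introduction}

An oscillatory medium driven at about $n$ times its natural frequency can lock to the drive with any of $n$ phases. Its patterns are then organized by the fronts between domains of different phase~\cite{CoEm,POS}. At the 4:1 resonance a front shifts the phase by $\pi$ or by $\pi/2$. Close to the Hopf bifurcation both kinds are described by
\begin{equation}
B_t=(1+i\nu_0)B+\tfrac12(1+i\alpha)\nabla^2B-(1-i\beta)|B|^2B+\gamma B^{*3},
\label{cgl}
\end{equation}
where $\nu_0$ is the detuning, $\alpha$ the dispersion, $\beta$ the nonlinear frequency shift and $\gamma>0$ the forcing amplitude.

Elphick, Hagberg and Meron~\cite{EHM98,EHM99} found that a stationary $\pi$-front splits into two traveling $\pi/2$-fronts below $\gamma=1/3$. Lin {\it et al.}~\cite{Lin} used this instability to explain the change from four-phase spirals to standing two-phase patterns in reaction-diffusion models. A transition from traveling to standing waves was later seen in the Belousov-Zhabotinsky reaction~\cite{ML}. In this theory the instability is degenerate: at threshold there are front pairs of every width. Traveling $\pi$-fronts are attributed to quintic terms and confined to a range of $\gamma$ that vanishes at the Hopf point. These conclusions rest on a formal calculation to first order in $\nu_0,\alpha,\beta$, at which order the three coefficients drop out of the front interaction~\cite{EHM99}. We know of no analysis beyond that order.

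Here we give a rigorous treatment of the nongradient equation. For $\nu_0=\alpha$ we find the threshold exactly; for instance, $\gamma_c=\sqrt{1/9+\beta^2}$ when $\nu_0=\alpha=0$. We also show that the cubic equation removes the degeneracy by itself. For generic small coefficients a branch of traveling $\pi$-fronts extends over a forcing range of width $\frac29|\nu_0+2\alpha+3\beta|$. The first-order calculation misses this range because it is not uniform in the distance between the fronts.

We use the decoupled variables and the front pairs of Ref.~\cite{EHM99}. The drift (Ising-Bloch) and transverse instabilities that appear below are familiar from the 2:1 resonance~\cite{CLHL,Mich,Yoch}, and the binding of fronts by oscillating tails goes back to Ref.~\cite{CER}. Our reduction adapts the slow-motion method of Carr and Pego~\cite{CP} and the tail-matching methods of Refs.~\cite{XBLin,Ei}. The phase argument in Section~\ref{sec:exact} is in the spirit of Popov's criterion~\cite{Popov}.

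Section~\ref{sec:exact} contains the exact stability analysis. In Section~\ref{sec:pair} we derive the interaction law. Section~\ref{sec:effects} gives the resulting bifurcations and applies them to the FitzHugh-Nagumo model, and Section~\ref{sec:concl} discusses the scope of the results.

\section{An exactly solvable family of amplitude equations}
\label{sec:exact}

Throughout, $T=\tanh x$, $S=1-T^2$ and $L=\frac12\partial_x^2+1-3T^2$. The P\"oschl-Teller operator $L$ has the simple eigenvalue $0$, with eigenfunction $S$, and the rest of its spectrum lies in $(-\infty,-3/2]$. Inner products and unmarked norms are those of $L^2(\mathbb R)$.

\subsection{Phase states and phase fronts}

Let $\nu_0=\alpha$, with $\alpha$ and $\beta$ arbitrary. A uniform state $B_0\ne0$, with $\rho=|B_0|^2$, satisfies $\gamma B_0^{*3}/B_0=(1-i\beta)\rho-(1+i\alpha)$. Hence
\begin{equation}
\gamma^2=(1-\rho^{-1})^2+(\beta+\alpha\rho^{-1})^2 .
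\label{rho}
\end{equation}
Since $T+\frac12T''=T^3$, the function $B_0\tanh x$ is an exact stationary $\pi$-front.

Insert $B=B_0[T+i(\xi+i\eta)\cos ky]$ in Eq.~(\ref{cgl}), with $\xi(x,t)$ and $\eta(x,t)$ real. The linearized equation is
\begin{equation}
(\xi+i\eta)_t=-(1+i\alpha)A(\xi+i\eta)-ZQ\xi ,
\label{lin}
\end{equation}
where $A=\frac12k^2-L\ge0$, $Q=2T^2$ and $Z=2(1-i\beta)\rho-3(1+i\alpha)$. Put $\Omega=\sqrt{1+\alpha^2}$ and
\[
K_1={\rm Re}\,Z=2\rho-3,\qquad K_0={\rm Re}[(1-i\alpha)Z]=2(1-\alpha\beta)\rho-3\Omega^2 .
\]
We regard Eq.~(\ref{lin}) as a system for $(\xi,\eta)$. We call the front {\it spectrally stable} if, for every real $k$, the spectrum lies in ${\rm Re}\,\lambda<0$, apart from a simple translation eigenvalue at $k=0$.

\subsection{Stability of stationary $\pi$-fronts}

Let ${\rm Re}\,\lambda\ge0$ and $(\lambda,k)\ne(0,0)$. Without its last term, Eq.~(\ref{lin}) has spectrum $-(1\pm i\alpha)\,{\rm spec}\,A$, which does not contain $\lambda$. Factor $Q=Q^{1/2}Q^{1/2}$, and recall that for bounded operators $1+XY$ is invertible exactly when $1+YX$ is. It follows that $\lambda$ is in the spectrum of Eq.~(\ref{lin}) if and only if
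\begin{equation}
\mathcal B=1+Q^{1/2}G_\lambda(A)Q^{1/2},\qquad
G_\lambda(a)=\frac{K_1\lambda+K_0a}{(\lambda+a)^2+\alpha^2a^2},
\end{equation}
is not invertible. This criterion includes the essential spectrum.

Suppose that $K_0,K_1>0$. For real $\lambda$ we have $G_\lambda(A)\ge0$, so $\mathcal B$ is invertible. Otherwise we may assume $\vartheta=\arg\lambda\in(0,\pi/2]$. Write $\lambda/a=\Omega e^{s+i\vartheta}$ with $s$ real. Then $\arg G_\lambda(a)=\phi_1(s)-\phi_2(s)$, where
\[
\phi_1=\arg(K_0+K_1\Omega e^{s+i\vartheta}),\qquad
\phi_2=\vartheta+\arctan\frac{\Omega\sin\vartheta\sinh s}{1+\Omega\cos\vartheta\cosh s}.
\]
As $s$ runs over $[-\infty,\infty]$, $\phi_1$ increases strictly from $0$ to $\vartheta$. The derivative of the fraction has the sign of $\cosh s+\Omega\cos\vartheta$, so $\phi_2$ increases from $0$ to $2\vartheta\le\pi$. Any two values of $\phi_1-\phi_2$ therefore differ by less than $\pi$. These values fill a closed interval that contains $0$. If $\phi_0$ is its midpoint, then ${\rm Re}[e^{-i\phi_0}G_\lambda(a)]\ge0$ for all $a\ge0$. The spectral theorem gives ${\rm Re}(e^{-i\phi_0}\mathcal B)\ge\cos\phi_0>0$, and $\mathcal B$ is invertible.

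There remains the point $\lambda=k=0$. After multiplication by $-(1-i\alpha)$ the operator in Eq.~(\ref{lin}) is triangular, with diagonal entries $\Omega^2A+K_0Q>0$ and $\Omega^2A$. It is thus Fredholm of index zero, and its kernel is spanned by $(\xi,\eta)=(0,S)$. The functional $\int S\,{\rm Im}[Z^*(\xi+i\eta)]\,dx$ vanishes on the range and equals $\frac43K_1\neq0$ on this vector. The zero eigenvalue is therefore simple.

For the converse take $\lambda$ real, so that $\mathcal B$ is self-adjoint. The ground state of $A$ contributes $G_\lambda(k^2/2)$ times a fixed positive rank-one operator to $\mathcal B$, and the remaining part is uniformly bounded. If $K_1<0$, then $G_\lambda(0)=K_1/\lambda\to-\infty$ as $\lambda\downarrow0$. If $K_0<0$, then $G_0(k^2/2)=2K_0/(\Omega k)^2\to-\infty$ as $k\downarrow0$. In either case the bottom of the spectrum of $\mathcal B$ becomes negative. It is continuous in $\lambda$ and tends to $1$ as $\lambda\to\infty$, so it vanishes at some $\lambda>0$.

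Finally, let $s_0=(1-\alpha\beta)/\Omega^2$. The conditions $K_0,K_1>0$ read $\rho^{-1}<\frac23\min(1,s_0)$, and the right side of Eq.~(\ref{rho}) decreases with $\rho^{-1}$ for $\rho^{-1}<s_0$. We have proved the following.

\medskip\noindent
{\bf Result 1.} {\it Let $\nu_0=\alpha$. If $\alpha\beta\ge1$, every front $B_0\tanh x$ is unstable in two dimensions. If $\alpha\beta<1$ and $\gamma<\sqrt{1+\beta^2}$, the front belonging to the larger root $\rho$ of Eq.~(\ref{rho}) is spectrally stable for $\gamma>\gamma_c$ and unstable for $\gamma<\gamma_c$, where}
\begin{equation}
\gamma_c^2=
\begin{cases}
\frac19+\left(\beta+\frac23\alpha\right)^2, & \alpha(\alpha+\beta)\le0,\\[4pt]
\dfrac{\frac19(1-\alpha\beta)^2+(\alpha+\beta)^2}{1+\alpha^2}, & \alpha(\alpha+\beta)\ge0 .
\end{cases}
\label{exact}
\end{equation}
{\it In the first case the instability is already present in one dimension.}

\section{An equation for the distance between two fronts}
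\label{sec:pair}

We now drop the condition $\nu_0=\alpha$ and study the nonlinear problem in one dimension.

\subsection{The variational line}

Divide Eq.~(\ref{cgl}) by $1+i\alpha$, rescale $x$ and $t$ by positive constants, and rescale $B$ by a complex constant. This gives
\[
(1-i\alpha)W_t=\tfrac12W_{xx}+[1+\delta+i(p+q)]W-\tfrac14[3+\delta+i(3p+q)]|W|^2W-\tfrac14[1-\delta+i(p-q)]W^{*3},
\]
provided that
\begin{equation}
\frac{p+q}{1+\delta}=\frac{\nu_0-\alpha}{1+\alpha\nu_0},\qquad
\frac{3p+q}{3+\delta}=-\frac{\alpha+\beta}{1-\alpha\beta},\qquad
\frac{|1-\delta+i(p-q)|}{3+\delta}=\frac{\gamma\Omega}{1-\alpha\beta}.
\label{par}
\end{equation}
For each $\alpha$ these relations make $(p,q,\delta)$ local coordinates centered at $(\nu_0,\beta,\gamma)=(\alpha,-\alpha,\Omega/3)$. Increasing $\delta$ lowers the forcing. With $W=U+iV$, identified with $(U,V)$, the equation becomes
\begin{equation}
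MW_t=\mathcal F(W)=\tfrac12W_{xx}+N(W),
\label{sys}
\end{equation}
\[
M=\begin{pmatrix}1&\alpha\\-\alpha&1\end{pmatrix},\qquad
N=\begin{pmatrix}(1-U^2)(U-qV)+(1-V^2)(\delta U-pV)\\(1-V^2)(V+qU)+(1-U^2)(\delta V+pU)\end{pmatrix}.
\]
The phase states are $(\pm1,\pm1)$ for all parameters. When $p=q=0$, that is when $\nu_0=\alpha=-\beta$, $\mathcal F$ is a gradient. We call this set the {\it variational line}.

We assume that $\epsilon=|p|+|q|+|\delta|$ is small, and we write $\epsilon_0=|p|+|q|$. The dispersion need not be small. It ranges over an arbitrary bounded interval, on which the constants below may depend.

At $\epsilon=0$ there is a stationary front pair of every signed width $d$ (denoted $2\chi$ in Ref.~\cite{Lin}):
\[
W^0=(T_1,T_2),\qquad T_1=\tanh(x+d/2),\qquad T_2=\tanh(x-d/2).
\]
Define $S_j$ and $L_j$ by the same shifts. The linearization $\mathcal L={\rm diag}(L_1,L_2)$ of $\mathcal F$ has a spectral gap independent of $d$. Its kernel is spanned by
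\[
\mathbf e=W^0_x=(S_1,S_2),\qquad \mathbf n=W^0_d=\tfrac12(S_1,-S_2).
\]

\subsection{Reduction to a scalar equation}

We seek $\Psi=W^0+w$, with $w\in H^2$ orthogonal to $\mathbf e$ and $\mathbf n$, and numbers $c,f$ such that
\begin{equation}
\mathcal F(\Psi)+cM\Psi_x=fM\mathbf n .
\label{LS}
\end{equation}
At $\epsilon=0$ the linearization is
\begin{equation}
(w,c,f)\mapsto\mathcal Lw+M(c\,\mathbf e-f\mathbf n).
\label{inv}
\end{equation}
The symmetric part of $M$ is the identity, so this map has an inverse on $L^2$ that is bounded uniformly in $d$. The implicit function theorem gives a unique small solution $(w,c,f)$, analytic in $d$ and in the parameters. This solution and its $d$-derivatives are $O(\epsilon)$, uniformly for $d\in\mathbb R$.

The symmetry $W(x)\to-W(-x)$ makes $c$ and $f$ odd in $d$, so $d=0$ gives a stationary $\pi$-front. Any other zero of $f$ gives a {\it bound pair}, which is a $\pi$-front moving at the speed $c(d)$. A second symmetry,
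\begin{equation}
(U,V)(x)\to-(V,U)(-x),\qquad(\alpha,p,q,c)\to-(\alpha,p,q,c),
\label{sym}
\end{equation}
leaves $d$, $\delta$ and $f$ unchanged.

We next show that $f$ governs the dynamics. A solution that is $H^1$-close to a front pair can be written as $W=\Psi(x-\zeta;d)+z(x-\zeta,t)$. The implicit function theorem fixes $\zeta(t)$ and $d(t)$ by the conditions $\langle Mz,\mathbf e\rangle=\langle Mz,\mathbf n\rangle=0$. These conditions bound the component of $z$ in $\ker\mathcal L$ by the orthogonal component. Consequently $\|z\|_{H^2}\le C\|\mathcal Lz\|$, and $\mathcal E=-\langle\mathcal Lz,z\rangle$ is equivalent to $\|z\|_{H^1}^2$.

Equations~(\ref{sys}) and (\ref{LS}) give
\[
z_t=M^{-1}\mathcal Lz+(\dot\zeta-c)(\Psi_x+z_x)-(\dot d-f)\Psi_d+\mathcal R,
\]
where $\mathcal R=cz_x-fw_d+M^{-1}[\mathcal F(\Psi+z)-\mathcal F(\Psi)-\mathcal Lz]$. While $\epsilon_1=\epsilon+\sqrt{\mathcal E}$ is small, $\|\mathcal R\|\le C\epsilon_1(|f|+\sqrt{\mathcal E})$. Differentiating the two orthogonality conditions yields
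\begin{equation}
|\dot\zeta-c|+|\dot d-f|\le C\epsilon_1(|f|+\sqrt{\mathcal E}).
\label{mod}
\end{equation}
Now $\dot{\mathcal E}=-2\langle\mathcal Lz,z_t\rangle-\dot d\langle\mathcal L_dz,z\rangle$ and $\langle\mathcal Lz,M^{-1}\mathcal Lz\rangle=\|\mathcal Lz\|^2/\Omega^2$. Using also $f'=O(\epsilon)$, we obtain for some $\omega>0$
\[
\dot{\mathcal E}\le-2\omega\mathcal E+C\epsilon_1^2f^2,\qquad
|\partial_t f^2|\le C\epsilon(f^2+\mathcal E).
\]

The first inequality keeps $z$ small for all time. Wherever $\mathcal E\ge f^2$, the time derivatives of both $\mathcal E$ and $\mathcal E-f^2$ are at most $-\omega\mathcal E$. The region $\mathcal E\le f^2$ is therefore invariant. Until the solution enters it, $\mathcal E$ and $f$ are exponentially small in time and $d$ moves by at most $C\|z(0)\|_{H^1}$. Inside it, Eq.~(\ref{mod}) becomes
\begin{equation}
\dot d=[1+O(\epsilon)]\,f(d).
\end{equation}
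There $d$ is monotone and cannot cross a zero of $f$, which gives the following conclusion.

\medskip\noindent
{\bf Result 2.} {\it For small $\epsilon$, every solution that starts $H^1$-close to a front pair of any width either converges, up to translation, to a front with $f(d)=0$, or splits with $|d|\to\infty$. An isolated zero where $f$ changes from positive to negative is asymptotically stable in $H^1$, up to translation. One where $f$ changes from negative to positive is unstable.}

\subsection{Front interactions at finite distances}

Let $h(d)=d\coth d$. For fronts centered at arbitrary points $x_1$ and $x_2=x_1+d$, the identity $1-T_1T_2=(T_1-T_2)\coth d$ gives $\int(1-T_1T_2)=2h$ and $\int x(1-T_1T_2)=(x_1+x_2)h$. Differentiate with respect to the centers and use $6S^2=4S-S''$. At $x_1+x_2=0$ the results are
\begin{equation}
\begin{gathered}
\int S_1S_2=2h'',\qquad \int S_1S_2T_2=-\int S_1S_2T_1=h''',\qquad \int S_1^2T_2=\tfrac13(h'''-4h'),\\
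\int xS_1S_2T_2=\tfrac12h'',\qquad\int xS_1^2T_2=\tfrac23h-\tfrac12h''.
\end{gathered}
\label{ints}
\end{equation}
Also $\int S_1^2=\frac43$ and $\int xS_1^2=-\frac23d$. For $d>0$,
\[
-h'''=\int_0^\infty T(x)S(x)[S(x-d)-S(x+d)]\,dx>0,
\]
and $h'''\sim-\frac8{15}d$ near zero.

Define
\[
\Phi(d)=q\,h-\tfrac14(3p+q)\,h'' .
\]
Projecting Eq.~(\ref{LS}) on $\mathbf e$ and $\mathbf n$ gives, to first order, $c+\frac34\alpha h''f=-\Phi'$ and $f-3\alpha h''c=-\frac32\delta h'''$. Hence
\begin{equation}
f=-\frac32\,\frac{\delta h'''+2\alpha h''\Phi'}{1+\frac94\alpha^2h''^2}+O(\epsilon^2|d|),
\label{first}
\end{equation}
and bound pairs move at $c=-\Phi'+O(\epsilon^2)$. For $\alpha=O(\epsilon)$, Eq.~(\ref{first}) is the interaction law of Ref.~\cite{EHM99}.

Fix $D>0$ and take $\epsilon$ small, depending on $D$. By Eq.~(\ref{first}), $\partial_\delta(f/d)>0$ on $|d|\le D$. Therefore
\begin{equation}
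f=P\,d\,[\delta-\delta_*(d;\alpha,p,q)],\qquad P>0,
\label{fact}
\end{equation}
with $\delta_*$ analytic, even in $d$, and zero at $p=q=0$. The part of $\delta_*$ linear in $(p,q)$ is $-2\alpha h''\Phi'/h'''$. By the symmetry~(\ref{sym}) its quadratic part is even in $\alpha$ and its cubic part is odd. To find $\delta_*$ up to $O(\alpha^2\epsilon_0^2+\epsilon_0^4)$, we only need the quadratic part at $\alpha=0$.

Set $\alpha=f=0$. By the same symmetry, $\delta$ is of second order and $c$ has no second-order term. The first-order correction $(u,v)$ to $W^0$ satisfies
\begin{equation}
v(x)=u(-x),\qquad L_1u=-cS_1+pT_2S_2+qT_2S_1,\qquad c=-\Phi'.
\label{u}
\end{equation}
The second-order solvability condition for the $U$ component is
\[
\delta h'''=\int S_1\bigl\{cu'-3T_1u^2+2qT_1T_2u-[p(3S_2-2)+qS_1]v\bigr\}.
\]

This integral can be evaluated without solving for $u$. Integration by parts gives $3\int T_1S_1u^2=\int u'L_1u$. We substitute Eq.~(\ref{u}) there, integrate by parts again, and reflect $x$ in the terms containing $v$. This leaves
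\[
\delta h'''=\int u\,[4cT_1S_1+(3p-q)S_2(S_2-S_1)].
\]
Since $L_1(xS_1)=-2T_1S_1$ and $L_1S_2=3S_2(S_1-S_2)$, the square bracket equals $-L_1[2cxS_1+(p-\frac q3)S_2]$. Moving $L_1$ onto $u$ and using Eqs.~(\ref{ints}) and (\ref{u}), we find
\[
\delta h'''=-\tfrac43c\,(cd+\Phi)-q\left(p-\tfrac q3\right)h'''.
\]
The branch of bound pairs is therefore
\begin{equation}
\delta_*(d)=\frac{\Phi'}{h'''}\Bigl[\tfrac43(\Phi-d\,\Phi')-2\alpha h''\Bigr]-q\left(p-\tfrac q3\right)+O(\alpha^2\epsilon_0^2+\epsilon_0^4).
\label{branch}
\end{equation}
By analyticity the error estimate also holds for derivatives in $d$.

We now show that $\delta_*$ is not constant when $\epsilon_0\ne0$ is small. Divide Eq.~(\ref{branch}) by $\epsilon_0(|\alpha|+\epsilon_0)$. The error becomes $O(\epsilon_0)$, and the first term belongs to the compact family
\[
\frac{\hat\Phi'}{h'''}\Bigl[\tfrac43\hat s(\hat\Phi-d\,\hat\Phi')-2\hat\alpha h''\Bigr],\qquad
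|\hat p|+|\hat q|=|\hat s|+|\hat\alpha|=1,
\]
where $\hat\Phi$ is formed with $\hat p,\hat q$. It suffices to check that no member is constant.

At the complex point $d=i\pi$, $h'''$ has a pole of order four. The pole of $\hat\Phi'$ has order four, or order two if $3\hat p+\hat q=0$. The square bracket has a pole of order at least three unless $\hat\alpha=3\hat p+\hat q=0$. Outside that case the whole expression has a pole. In that case it is a nonzero multiple of $h'(h-d\,h')/h'''$, which behaves as $-d/4$ for large $d$. No member is constant.

\medskip\noindent
{\bf Result 3.} {\it For small $\epsilon$, the bound pairs with $|d|\le D$ are given by $\delta=\delta_*(d)$, Eq.~(\ref{branch}). Unless $p=q=\delta=0$, the analytic function $f$ has only isolated zeros. Near the variational line, the phase-front instability is thus degenerate only on the line itself.}

\subsection{Front interactions at large distances}

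The branch~(\ref{branch}) grows like $pq\,d$, so the expansion fails when $d\sim1/\epsilon$. We now obtain a formula without this restriction. Fix $\kappa=1.9$, let $d\ge0$, and let $W_m=(1,-1)$ be the state between the two fronts.

Consider first a single $\pi/2$-front. The operator ${\rm diag}(L,\frac12\partial_x^2-2)$ is Fredholm in spaces with the weight $e^{\kappa|x|}$, with kernel and cokernel spanned by $(S,0)$. The implicit function theorem gives a front $X$, its speed $c_0$, and a null vector $\psi$ of the adjoint linearization:
\[
X=(T,-1)+O(\epsilon e^{-\kappa|x|}),\qquad c_0=-q+O(\epsilon^2),\qquad
\psi=\tfrac34(S,0)+O(\epsilon e^{-\kappa|x|}).
\]
They are analytic in the parameters, and the estimates also hold for $x$-derivatives. We normalize them by $\langle X-(T,-1),(S,0)\rangle=0$ and $\langle\psi,MX'\rangle=1$.

The front $iX$ has the same speed and connects $W_m$ to $(1,1)$. Put
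\[
y_1=X(x+\tfrac d2)-W_m,\quad y_2=iX(x-\tfrac d2)-W_m,\quad
\psi_1=\psi(x+\tfrac d2),\quad\psi_2=i\psi(x-\tfrac d2).
\]
The superposition $\tilde\Psi=W_m+y_1+y_2$ leaves the residual
\[
R=\mathcal F(\tilde\Psi)+c_0M\tilde\Psi_x=N(W_m+y_1+y_2)-N(W_m+y_1)-N(W_m+y_2).
\]
We have $|y_j|\le C\theta_j$, with $\theta_1=\min(1,e^{-\kappa(x+d/2)})$ and $\theta_2=\min(1,e^{\kappa(x-d/2)})$. The $V$ component of $y_1$, the $U$ component of $y_2$, and every term of $N$ that couples $U$ to $V$ carry a further factor $\epsilon$. Hence $|R|\le C\epsilon\theta_1\theta_2$ and $\|R\|\le C\epsilon e^{-1.8d}$.

The difference $\tilde z=\Psi-\tilde\Psi$ satisfies
\begin{equation}
\mathcal F(\Psi)-\mathcal F(\tilde\Psi)+c_0M\tilde z_x+(c-c_0)M\Psi_x-fM\mathbf n=-R .
\label{diff}
\end{equation}
By the normalization of $X$, the component of $\tilde z$ in $\ker\mathcal L$ is $O(\epsilon e^{-1.8d})$. The left side of Eq.~(\ref{diff}) is an $O(\epsilon)$ perturbation of the map~(\ref{inv}), applied to $(\tilde z,c-c_0,f)$. Thus
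\[
\|\tilde z\|_{H^2}+|c-c_0|+|f|\le C\epsilon e^{-1.8d}.
\]

Project Eq.~(\ref{diff}) on $\psi_1$. This annihilates $\mathcal H\tilde z$, where $\mathcal H=\frac12\partial_x^2+c_0M\partial_x+DN(W_m+y_1)$. What remains of the first three terms is bounded by $C\int|\psi_1|(|y_2|+|\tilde z|)|\tilde z|=O(\epsilon e^{-3d})$. Treating $\psi_2$ in the same way, we get
\[
c-c_0+\tfrac12(-1)^jk_0f=-\langle\psi_j,R\rangle+O(\epsilon e^{-3d}),\qquad j=1,2,
\]
where $k_0=\langle\psi,M(S,0)\rangle=1+O(\epsilon)$. Subtraction gives
\begin{equation}
k_0f=\langle\psi_1,R\rangle-\langle\psi_2,R\rangle+O(\epsilon e^{-3d}).
\label{proj}
\end{equation}

We evaluate $\langle\psi_1,R\rangle$ up to $O(\epsilon e^{-3\kappa d/2})$. The half line $x>0$ contributes only to this error. On $x<0$ the equation for $y_2$ gives $R=\mathcal Hy_2+O(\theta_2^2)$. The $U$ component of this remainder and the $V$ component of $\psi_1$ each carry a factor $\epsilon$, so the remainder also contributes only to the error. Integration by parts then yields
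\begin{equation}
\langle\psi_1,R\rangle=\Bigl[\tfrac12\psi_1\cdot y_2'-\tfrac12\psi_1'\cdot y_2+c_0\,\psi_1\cdot My_2\Bigr]_{x=0}+O(\epsilon e^{-3\kappa d/2}).
\label{bdry}
\end{equation}

Only the tails enter this expression. Let $\Lambda$ be the matrix near $2I$ that solves $\frac12\Lambda^2+c_0M\Lambda+DN(W_m)=0$. Expansion gives
\begin{equation}
\Lambda=(2+q)I+\begin{pmatrix}q&-(\delta-\alpha q+p)\\p-\delta-\alpha q&-q\end{pmatrix}+O(\epsilon^2).
\label{Lam}
\end{equation}
By variation of constants,
\[
iX-W_m=e^{\Lambda x}r+O(e^{2\kappa x})\quad(x\le0),\qquad
\psi=\psi_\infty+O(e^{-2\kappa x})\quad(x\ge0).
\]
Here $r$ is a constant vector and $\psi_\infty$ is a decaying solution of the adjoint linearization at $W_m$. The leading terms and the weighted remainders depend smoothly on the parameters. At $\epsilon=0$ we have $r=(0,2)$, $\psi_\infty=(3e^{-2x},0)$ and $c_0=0$, and the two remainders point along $V$ and $U$ respectively. The remainders therefore contribute $O(\epsilon e^{-3\kappa d/2})$ to Eq.~(\ref{bdry}).

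For the leading terms the square bracket in Eq.~(\ref{bdry}) is independent of $x$, because they solve mutually adjoint equations. At $x=-d/2$ it takes the form $\ell\cdot e^{-\Lambda d}r$, with $\ell=(6,0)+O(\epsilon)$ independent of $d$. Write $\Lambda=\tau I+\Lambda_0$ with $\Lambda_0$ traceless, so that $\Lambda_0^2=m^2I$. Then
\[
e^{-\Lambda d}=e^{-\tau d}\Bigl[I\cosh md-\Lambda_0\frac{\sinh md}m\Bigr].
\]
The term $-\langle\psi_2,R\rangle$ follows from the symmetry~(\ref{sym}). Combining Eqs.~(\ref{proj})--(\ref{Lam}), we reach the interaction law.

\medskip\noindent
{\bf Result 4.} {\it For small $\epsilon$, uniformly in $d\ge0$,}
\begin{equation}
f(d)=12\sum_\pm e^{-\tau_\pm d}\Bigl[a_\pm\cosh m_\pm d+b_\pm\frac{\sinh m_\pm d}{m_\pm}\Bigr]+O(\epsilon e^{-5d/2}).
\label{outer}
\end{equation}
{\it The numbers $a_\pm,b_\pm,\tau_\pm,m_\pm^2$ are real and independent of $d$, with $a_\pm=O(\epsilon)$ and}
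\[
b_\pm=\delta-\alpha q\pm p+O(\epsilon^2),\qquad
\tau_\pm=2\pm q+O(\epsilon^2),\qquad
m_\pm^2=\delta^2+q^2-(p\mp\alpha q)^2+O(\epsilon^3).
\]

The two terms are the forces that the fronts exert on each other. A moving front has different decay rates ahead and behind, so at distances of order $1/|q|$ the two forces have different weights. Their nonreciprocal parts $\pm p$, which cancel in Eq.~(\ref{first}), then survive.

\section{Effects of the nongradient terms on pattern formation}
\label{sec:effects}

\subsection{Instabilities of standing fronts}

Inserting $h=1+\frac13d^2-\frac1{45}d^4+\frac2{945}d^6-\dots$ in Eq.~(\ref{branch}) gives $\delta_*=\delta_I+\delta_2d^2+\dots$. With the same error as in that equation,
\begin{align}
\delta_I&=\alpha(p+2q)+\tfrac16(p+q)(3p-8q),\label{dI}\\
\delta_2&=\tfrac1{105}(21p^2+114pq+34q^2)-\tfrac2{35}\alpha(7p+4q).
\end{align}
By Eq.~(\ref{fact}) and Result 2, the stationary $\pi$-front is stable in one dimension for $\delta<\delta_I$ and unstable for $\delta>\delta_I$. The bifurcation is an Ising-Bloch pitchfork, supercritical if $\delta_2>0$ and subcritical if $\delta_2<0$. The new fronts move at $c\approx-\frac25(p+2q)d$.

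In two dimensions the linearization is $M^{-1}(\mathcal L_*-s)$, where $s=k^2/2$ and $\mathcal L_*=D\mathcal F(\Psi(\cdot\,;0))$ does not depend on $\alpha$. This is a bounded $O(\epsilon)$ perturbation of a normal operator with spectrum $(1\pm i\alpha)({\rm spec}\,L-s)/\Omega^2$. Only two eigenvalues, at small $s$, can leave the left half plane. Their sum and product are analytic in $s$ and close to $-2s/\Omega^2$ and $s^2/\Omega^2$.

At $s=0$ these eigenvalues are $0$ and a number $\lambda_\alpha$. Differentiating Eq.~(\ref{LS}) at $d=0$ gives $M^{-1}\mathcal L_*\Psi_d+c'(0)\Psi_x=f'(0)\mathbf n$. Apply the spectral projection of the two eigenvalues and work modulo $\Psi_x$. Since $\Psi_d=\mathbf n+O(\epsilon)$, we get $\lambda_\alpha=[1+O(\epsilon)]f'(0)$, which has the sign of $\delta-\delta_I$.

The sum of the two eigenvalues decreases from $\lambda_\alpha$ as $s$ grows. Their product vanishes exactly when $s$ is an eigenvalue of $\mathcal L_*$. It is therefore a positive multiple of $s(s-\lambda_0)$, where $\lambda_0$ is $\lambda_\alpha$ at $\alpha=0$ with $p,q,\delta$ fixed. Let $\delta_T$ be the corresponding value of $\delta_I$. The front is then spectrally stable for $\delta<\min(\delta_I,\delta_T)$ and unstable above this value.

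Equations~(\ref{par}) and (\ref{dI}) convert the thresholds into forcing amplitudes. For small $\nu_0,\alpha,\beta$, up to terms of fourth order,
\begin{align}
\gamma_I&=\tfrac13+\tfrac16(2\alpha+3\beta)^2+\tfrac19(\nu_0-\alpha)(15\nu_0+4\alpha+29\beta),\\
\gamma_T&=\gamma_I+\tfrac29\alpha(5\nu_0-2\alpha+3\beta).
\end{align}
At $\nu_0=\alpha$ these agree with the two cases of Eq.~(\ref{exact}), which was derived independently. When $\gamma_T>\gamma_I$, the front first loses stability to transverse undulations while it is still stable in one dimension.

\subsection{Traveling two-phase patterns}

Let $(\nu_0,\alpha,\beta)$ approach zero along a fixed ray on which
\[
\sigma=(\nu_0+\beta)(\nu_0+2\alpha+3\beta)\ne0,
\]
and let $\gamma-\frac13=O(\epsilon_0)$. This is the regime of Refs.~\cite{EHM99,Lin}. Up to $O(\epsilon_0^2)$, Eq.~(\ref{par}) gives
\[
p=-\tfrac12(\nu_0+2\alpha+3\beta),\qquad q=\tfrac32(\nu_0+\beta),\qquad\delta=-\tfrac94\left(\gamma-\tfrac13\right).
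\]
By the symmetry~(\ref{sym}) we may take $q>0$, so that $p$ and $\sigma$ have opposite signs. From now on $m^2=\delta^2+q^2-p^2$, so that $m_\pm^2=m^2+O(\epsilon_0^3)$.

For $d=O(1/\epsilon_0)$, Eq.~(\ref{outer}) reduces to
\begin{equation}
e^{2d}f=24\,\frac{\sinh md}{m}\,(\delta\cosh qd-p\sinh qd)+O(\epsilon_0).
\label{mid}
\end{equation}
Suppose that $\delta$ lies between $\delta_I$ and $p$, with $\delta/p$ bounded away from $1$. For small $d>0$, $f$ has the sign of $p$ by Eq.~(\ref{fact}). The leading term of Eq.~(\ref{mid}) takes the opposite sign somewhere: for large $qd$ if $m^2\ge0$, and by oscillation if $m^2<0$. Compactness of the range of $\delta/p$ makes this uniform. By Results 2 and 3 there is a stable bound pair if $p>0$, and an unstable one if $p<0$.

Next we determine the sign of $f$ at all distances. Keep $|\delta|$ at least a fixed multiple of $\epsilon_0$ away from both $|p|$ and $\sqrt{\max(p^2-q^2,0)}$.

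If $m^2<0$, then $|\delta|<|p|$ and $b_-\ne0$. Since $\tau_-<\tau_+$, the oscillating term with the lower sign dominates Eq.~(\ref{outer}) as $d\to\infty$. Thus $f$ changes sign infinitely often.

If $m^2>0$, both $m$ and $|\delta|$ are of order $\epsilon_0$. Using $m\coth md\le m+1/d$, we write Eq.~(\ref{outer}) as
\[
f=\sum_\pm E_\pm\,[\delta\pm p+O(\epsilon_0^2+\epsilon_0/d)],\qquad
E_\pm=12e^{-\tau_\pm d}\,\frac{\sinh m_\pm d}{m_\pm}>0 .
\]
Here $m_+-m_-=O(\epsilon_0^2)$, so $E_+/E_-=e^{-[2q+O(\epsilon_0^2)]d}\le1$. When $|\delta|>|p|$ or $\delta p<0$, it follows that $f$ has the sign of $\delta$ for all $d\ge D$, with $D$ independent of $\epsilon_0$. Equation~(\ref{first}) gives the same sign for $0<d\le D$. In the remaining case, $0<\delta/p<1$, $f$ has the sign of $-p$ for all large $d$.

To express these findings in terms of $\gamma$, define
\begin{equation}
g_1=\tfrac29|\nu_0+2\alpha+3\beta|,\qquad
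g_2=\tfrac49\sqrt{\max\{(\alpha-\nu_0)(2\nu_0+\alpha+3\beta),0\}}<g_1 .
\end{equation}

\medskip\noindent
{\bf Result 5.} {\it In the regime above the following holds, with every endpoint other than $\gamma_I$ understood up to $o(\epsilon_0)$.}

{\it (a) If $\sigma<0$, a stable bound pair exists for $\frac13-g_1<\gamma<\gamma_I$. Pairs of every nonzero width split for $\gamma<\frac13-g_1$ and collapse for $\gamma>\frac13+g_2$.}

{\it (b) If $\sigma>0$, an unstable bound pair exists for $\gamma_I<\gamma<\frac13+g_1$. Pairs of every nonzero width split for $\gamma<\frac13-g_2$ and collapse for $\gamma>\frac13+g_1$. For $\frac13+g_2<\gamma<\frac13+g_1$ the stationary $\pi$-front is stable, yet sufficiently wide pairs separate indefinitely.}

{\it (c) For $|\gamma-\frac13|<g_2$ there are infinitely many stable bound pairs, of arbitrarily large width.}

\medskip
Wide pairs are traveling $\pi$-fronts with $|c|\approx\frac32|\nu_0+\beta|\neq0$. Cases (a) and (b) resemble the two scenarios that Refs.~\cite{EHM99,Lin} obtained by adding quintic terms. Both occur in the cubic equation, and the sign of $\sigma$ selects between them. With detuning alone, for example, the transition is hysteretic over the range $\frac13+\frac53\nu_0^2<\gamma<\frac13+\frac29|\nu_0|$, to leading order.

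Over most of these ranges the pairs have width at least of order $1/\epsilon_0$, and their binding is exponentially weak. Dispersion of order one produces tightly bound pairs. For fixed $\alpha\ne0$ the leading part of Eq.~(\ref{branch}) runs from $\alpha(p+2q)$ at $d=0$ to $\alpha q$ as $d\to\infty$. Let $(p,q,\delta)$ approach zero along a ray on which
\begin{equation}
\alpha(p+2q)<\delta<\alpha q .
\label{tight}
\end{equation}
Then $f$ is positive for small $d>0$ and negative at a fixed larger $d$. There is consequently a stable bound pair whose width is of order one.

\subsection{The FitzHugh-Nagumo model}

Lin {\it et al.}~\cite{Lin} tested the first-order theory on the model
\[
u_t=u-(1+\Gamma\cos\omega_ft)u^3-v+\nabla^2u,\qquad v_t=(1-\mu)(2u-v),
\]
with $\omega_f=4$. Close to the Hopf point $\mu=0$ they found direct splitting of $\pi$-fronts. We can account for this with the usual multiple-scale reduction, which we use here formally.

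For modes $e^{\lambda t}$, elimination of $v$ gives the symbol $\mathcal D=\lambda-1+2(1-\mu)/(\lambda+1-\mu)$. At $\lambda=i$, $\mu=0$ we have $\mathcal D=0$, $\mathcal D_\lambda=1+i$ and $\mathcal D_\mu=-1$. Setting $u=\mathcal Ae^{i\omega_ft/4}+{\rm c.c.}$ leads to
\[
(1+i)\mathcal A_t=\mu(1-a+ia)\mathcal A+\nabla^2\mathcal A-3|\mathcal A|^2\mathcal A-\tfrac12\Gamma\mathcal A^{*3},
\qquad a=\frac{4-\omega_f}{4\mu}.
\]
For $\omega_f=4$ this corresponds to $\nu_0=\alpha=-\beta=-1$, a point of the variational line. The instability is then degenerate, with $\Gamma_c\to2$ as $\mu\to0$. The value reported in Ref.~\cite{Lin} at $\mu=0.025$ is $2.15$.

A slight change of the forcing frequency removes the degeneracy. For small $a>0$ we have $p\approx-a/2$, $q\approx3a/2$ and $\Gamma\approx2-\frac83\delta$. Condition~(\ref{tight}) then predicts stable traveling $\pi$-fronts for
\[
2+4a<\Gamma<2+\tfrac{20}3a ,
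\]
to first order in $a$. At fixed $a$ this range does not shrink as the Hopf point is approached.

\section{Conclusions}
\label{sec:concl}

We have determined how stationary $\pi$-fronts lose stability in the nongradient amplitude equation for the 4:1 resonance. For $\nu_0=\alpha$ the two-dimensional threshold is given exactly by Eq.~(\ref{exact}), with no small parameter. Near the line $\nu_0=\alpha=-\beta$, front pairs of all widths obey a scalar equation, given by Eqs.~(\ref{fact}), (\ref{branch}) and (\ref{outer}).

Within this neighborhood, the degenerate instability of Refs.~\cite{EHM98,EHM99,Lin} occurs only on the line. Off the line, the loss of stability of the $\pi$-front and the unbinding of two $\pi/2$-fronts are generically separate events. Between them the cubic equation has traveling two-phase states or hysteresis.

The results on bound pairs concern one space dimension. We have not studied their transverse stability, nor the core of a rotating four-phase spiral, which need not split at either of the planar thresholds. The forcing range predicted for the detuned FitzHugh-Nagumo model offers a direct numerical test.

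\end{document}
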